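\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Directed random walk on the backbone of a\\ slightly supercritical oriented percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An ancestral lineage in the stationary discrete-time contact process is diffusive for every $p>p_c$. Birkner, \v Cern\'y, Depperschmidt and Gantert asked how its diffusion constant behaves as $p\downarrow p_c$. We answer this in high dimensions: it converges, at a polynomial rate, to the diffusion constant of the critical two-point function. We also show that the survival probability has a finite, positive right derivative at $p_c$, and that the supercritical correlation time is of order $(p-p_c)^{-1}$. The results hold for oriented site percolation when $d$ is large, and for sufficiently spread-out oriented bond percolation in every spatial dimension $d\ge5$. The proofs do not use the lace expansion.
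\end{abstract}

\section{Introduction and main results}

A locally regulated population close to extinction is sparse, and its ancestral lineages are confined to a thin random subset of space-time. It is then not clear whether the effective dispersal rate, which governs how relatedness decays with distance, stays comparable to the dispersal rate of individuals. We study this question for the discrete-time contact process.

After time reversal, a lineage in this model is a directed random walk on the backbone of an oriented percolation cluster. Birkner, \v Cern\'y, Depperschmidt and Gantert (2013) proved annealed and quenched central limit theorems for it, with a variance $\sigma^2(p)$ that is positive and continuous on $(p_c,1]$. They left open the behaviour of $\sigma^2(p)$ as $p\downarrow p_c$, and the question is repeated by Birkner and Gantert (2019). It concerns the slightly supercritical phase at times beyond the correlation time, where the expected size of a cluster grows exponentially and a direct comparison with the critical model gives no information.

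Let $R\ge1$ be an integer and $U=\{x\in\Z^d:\norm{x}_\infty\le R\}$. A bond leads from each site $(x,n)\in\Z^d\times\Z$ to each $(x+u,n+1)$, $u\in U$. In the \emph{site model}, sites are independently open with probability $p$ and all bonds are open. In the \emph{bond model}, bonds are independently open with probability $p$ and all sites are open. A directed path is open if its bonds are open and so are its sites, except possibly the first.

For $A\subset\Z^d$, let $\eta^A_n$ be the set of $y$ such that an open path leads from $A\times\{0\}$ to $(y,n)$. We call these sites \emph{descendants} of $A$, and write $\eta^x_n=\eta_n^{\{x\}}$ and $\eta_n=\eta_n^0$. A site or set \emph{survives} if an infinite open path starts in it, and is \emph{doomed} otherwise. Put
\[
\tau_n(x)=\Pr(x\in\eta_n),\quad \chi_n=\E|\eta_n|,\quad v_n=\frac1{\chi_n}\sum_x x_1^2\,\tau_n(x),\quad \theta_n=\Pr(\eta_n\ne\emptyset),
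\]
and $\theta=\lim_n\theta_n$, $p_c=\inf\{p:\theta(p)>0\}$.

For $p>p_c$ let $\Pr^*$ be $\Pr$ conditioned on survival of the origin. The walk $X$ starts at $X_0=0$. From $(X_n,n)$ it moves to a site chosen uniformly among the surviving descendants one level up. In the site model with $R=1$ this is exactly the walk of Birkner et al.\ (2013). In both models $X_n/\sqrt n$ is asymptotically normal with covariance $\sigma^2(p)\,\mathrm{Id}$, by their regeneration argument, which we recall in Subsection~\ref{ss:thm1}.

Our small parameter is
\[
\beta=(19/27)^d\ \text{ in the site model},\qquad \beta=(2R+1)^{-d}\ \text{ in the bond model}.
\]
\emph{Throughout we assume that $d\ge5$ and $\beta\le\beta_0$}, where $\beta_0>0$ is an absolute constant. This covers the site model for all large $d$ and every $R$, and the bond model for every $d\ge5$ and all large $R$. Below, $\alpha>0$ is an absolute constant.

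\begin{theorem}[Diffusion constant]\label{t:sigma}
The limit $\sigma_c^2=\lim_n v_n(p_c)/n$ exists and lies in $(0,\infty)$. As $p\downarrow p_c$,
\[
\sigma^2(p)=\sigma_c^2+O\big((p-p_c)^\alpha\big).
\]
\end{theorem}

The same method gives the exact asymptotics of the population density.

\begin{theorem}[Survival probability]\label{t:theta}
There is $a\in(0,\infty)$ such that, as $p\downarrow p_c$,
\[
\theta(p)=a\,(p-p_c)+O\big((p-p_c)^{1+\alpha}\big).
\]
\end{theorem}

Both proofs need the exponential tail of the height of finite clusters with the correct dependence on $p$.

\begin{theorem}[Correlation time]\label{t:corr}
There are $c,C\in(0,\infty)$ such that for $p_c<p<p_c+c$, all finite $A\subset\Z^d$ and all $n\ge1$,
\[
\Pr(\eta_n^A\ne\emptyset,\ A\text{ is doomed})\le Ce^{-c(p-p_c)n},\qquad
\theta_n-\theta\le\frac Cn\,e^{-c(p-p_c)n}.
\]
Conversely, $\theta_n-\theta\ge e^{-C(p-p_c)n}$ for all $n\ge n_0(p)$.
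\end{theorem}

\begin{remark}[Lower dimensions]
Scaling theory suggests that $\sigma^2(p)$ is of order $(p-p_c)^{\nu_\parallel-2\nu_\perp}$. With the numerical exponents collected by Hinrichsen (2000) this diverges for $d\le3$, and logarithmic corrections are expected for $d=4$. So the condition $d\ge5$ should be optimal. We prove nothing for $d\le4$, or for models with $\beta>\beta_0$.
\end{remark}

\begin{remark}[Relation to earlier work]\leavevmode
\begin{itemize}
\item Later results on this walk, such as the Brownian web limit of Birkner, Gantert and Steiber (2019) and the local limit theorems of Bethuelsen et al.\ (2023), keep $p>p_c$ fixed.
\item For the bond model at criticality, the lace expansion gives the triangle condition, Gaussian behaviour of $\tau_n$ and the asymptotics of $\theta_n$; see Nguyen and Yang (1993), van der Hofstad and Slade (2003), and van der Hofstad, den Hollander and Slade (2007). For that model, Section~\ref{s:est} and Proposition~\ref{p:crit} are essentially known. We prove them because we also need the site model. Our bootstrap is similar in spirit to that of Duminil-Copin and Panis (2024).
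\item Above $p_c$, the triangle condition gives $\theta(p)\asymp p-p_c$ (Barsky and Aizenman, 1991). To our knowledge, Theorems~\ref{t:sigma}--\ref{t:corr} are new in both models.
\item The closest counterpart of Theorem~\ref{t:sigma} is the work of Gu, Hutchcroft and Li (2026) on the diffusivity exponent of the reversible walk on slightly supercritical unoriented percolation in high dimensions.
\item Ordered lists of potential ancestors and the associated regeneration times come from Kuczek (1989), Neuhauser (1992) and Birkner et al.\ (2013). Block and restart arguments go back to Durrett (1984) and Bezuidenhout and Grimmett (1990).
\end{itemize}
\end{remark}

Section~\ref{s:est} collects estimates valid up to times of order $(p-p_c)^{-1}$. Section~\ref{s:corr} proves Theorem~\ref{t:corr} by a block construction on that scale. In Section~\ref{s:mem} we show with a transfer operator that a path forgets its past across a short time window. In Section~\ref{s:walk} we extend this to the walk at later times, treating the dead ends left behind by its past as obstacles, and deduce Theorems~\ref{t:sigma} and~\ref{t:theta}. The appendix contains a convolution inequality.

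\section{Estimates up to the correlation time}\label{s:est}

Write $\varepsilon=\log(p/p_c)$. Let $q=p$ in the site model and $q=1$ in the bond model, and let $D$ be the uniform law on $U$. With $r=2R+1$ one has $|U|D^{*4}(0)=((2r^2+1)/3r^2)^d$. Hence $D^{*4}(0)\le q\beta$ whenever $p\ge1/|U|$.

The Markov property gives $\tau_{r+m}\le\tau_r*\tau_m$. In particular $\chi_n\ge1$ for $p\ge p_c$, since otherwise $\chi$ would decay exponentially at slightly larger parameters. Closing each open variable independently with probability $1-e^{-s}$ changes $p$ to $pe^{-s}$, and spares a given path of length $n$ with probability $e^{-sn}$. We call this \emph{thinning}. It shows that for $p\ge p_c$
\begin{equation}\label{e:thin}
\tau_n^{p_c}\le\tau^p_n\le e^{\varepsilon n}\tau_n^{p_c},\qquad \theta_n(p)\le e^{\varepsilon n}\theta_n(p_c).
\end{equation}
We measure how crowded a set is by its \emph{energy}
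\[
\En_m(A)=\sum_{x\ne x'\in A}G_m(x-x'),\qquad G_m=q^{-1}\sum_{s=1}^m\tau_s*\tau_s .
\]

In this section and in Subsection~\ref{ss:seeds}, constants do not depend on the model. They may depend on a parameter $M$, and $\beta$ is assumed small in terms of $M$. Only finitely many absolute values of $M$ will be used.

\begin{lemma}[Diagram bounds]\label{l:diag}
Let $p\ge p_c$ and $r,m\ge1$ with $\varepsilon r,\varepsilon m\le M$. Let $A$ be finite and $x\ne x'$. Then, with an absolute constant $C_0$,
\begin{gather}
\chi_r\le(1+C_0\beta)e^{\varepsilon r},\qquad \norm{\tau_r*\tau_m}_2^2\le\frac{Cq\beta}{(r+m)^{9/4}},\qquad\norm{\tau_r}_\infty\le\frac{C}{r^{9/4}},\label{e:two}\\
\E|\eta^x_m\cap\eta_m^{x'}|\le CG_m(x-x'),\label{e:overlap}\\
\Var|\eta_r^A|\le Cr|A|,\qquad \E|\eta_r|^3\le Cr^2,\label{e:var}\\
\E\,\En_m(\eta^A_r)\le C\beta\big(|A|+|A|^2r^{-5/4}\big),\label{e:energy}\\
\chi_{r+m}\ge\chi_r\chi_m-C\beta,\label{e:super}\\
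d\chi_r/d\varepsilon\ge r(\chi_r-C\beta).\label{e:russo}
\end{gather}
The variance bound remains true if only paths from a prescribed family are allowed. Inequality \eqref{e:russo} also holds for $p<p_c$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $C_1$ be the constant of Lemma~\ref{l:smooth}. Fix an integer $k\ge(4C_1)^4$ and $\gamma\in(0,1/10)$ with $(1+\gamma)^k\le2$. Suppose for now that $1/|U|\le p\le p_c$ and $\chi^*:=\sup_n\chi_n\le1+\gamma$.

Then $\tau_2\le(1+\gamma)^2D*D$. So $\norm{\tau_2}_2^2\le2q\beta$, and the one-dimensional marginals of $\tau_2$ have squared norm at most $1/2$. Apply Lemma~\ref{l:smooth} to $\tau_n/(1+\gamma)$ and to its marginals, and use $\tau_{kn}\le\tau_n^{*k}$. Inductively along $n=2k^j$, the norms of the marginals do not increase, and $\norm{\tau_{kn}}_2^2\le k^{-9/4}\norm{\tau_n}_2^2$. Young's inequality now gives $\norm{\tau_n}_2^2\le Cq\beta n^{-9/4}$ for all $n\ge2$. The last two bounds in \eqref{e:two} follow, using $\tau_1=p|U|D$ when $r=m=1$.

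\emph{Step 2.} Two paths from $x$ and $x'$ to a common site have a first meeting point. The BK inequality gives \eqref{e:overlap}; the factor $q^{-1}$ appears because that point has to be open only once. Two paths from $A$ to $y\ne y'$ are disjoint or have a last common site. Hence
\[
\Pr(y,y'\in\eta_r^A)\le\Pr(y\in\eta^A_r)\Pr(y'\in\eta_r^A)+\sum_{j=1}^r\sum_u\Pr(u\in\eta^A_{r-j})\tau_j(y-u)\tau_j(y'-u).
\]
Summation gives the variance bound, also for restricted paths. The same argument with three endpoints bounds the third moment. Summation against $G_m(y-y')$ gives \eqref{e:energy}, because $\norm{\tau_j*\tau_j*G_m}_\infty\le C\beta\sum_s(j+s)^{-9/4}\le C\beta j^{-5/4}$.

By \eqref{e:overlap} and \eqref{e:energy}, the expected number of triples $(x,x',y)$, where $x\ne x'$ lie in $\eta_r$ and $y\in\eta_{r+m}$ descends from both, is at most $C\beta$. Inclusion--exclusion gives \eqref{e:super}. If $y\in\eta_r$ descends from only one site of $\eta_{j-1}$ and only one site of $\eta_j$, then the $j$th step of any path to $y$ uses a pivotal variable. So Russo's formula gives \eqref{e:russo}. The number of triples is increasing in the configuration, so \eqref{e:russo} also holds at all smaller $p$.

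\emph{Step 3.} For $p<p_c$ we have $\sum_n\chi_n<\infty$ (Aizenman and Barsky, 1987). Hence $\chi^*$ is continuous on $[1/|U|,p_c)$. It equals $1$ at $p=1/|U|$. If $\chi^*\le1+\gamma$, then \eqref{e:super} yields $(\chi^*)^2\le\chi^*+C_0\beta$, and so $\chi^*\le1+C_0\beta<1+\gamma$. This bound therefore holds on the whole interval. It holds at $p_c$ too, since each $\chi_n$ is a polynomial in $p$. For $p>p_c$, \eqref{e:two} follows from \eqref{e:thin}, and Step~2 applies again.
\end{proof}

In particular, \eqref{e:russo} and $\chi_r(p_c)\ge1$ give
\begin{equation}\label{e:growth}
\chi_r\ge e^{\varepsilon r}/2\qquad\text{for }0\le\varepsilon r\le M .
\end{equation}

\begin{lemma}[Survival for a finite time]\label{l:surv}
Let $p\ge p_c$, $m\ge1$, $\varepsilon m\le M$ and $x\ne x'$. Then $c/m\le\theta_m\le C/m$, and
\begin{equation}\label{e:pair}
\Pr(\eta_m^x\ne\emptyset,\ \eta_m^{x'}\ne\emptyset)\le\theta_m^2+\frac Cm\,G_m(x-x')+Cm^{-9/4}\log(2m).
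\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows from $\theta_m\ge\chi_m^2/\E|\eta_m|^2$. For the upper bound we may take $p=p_c$. We combine the change of measure of Newman (1986) and Hutchcroft (2022) with the recursion of Kozma and Nachmias (2009).

Let $S=\sum_n|\eta_n|$ and $p'=p_ce^{-2/m}$. By \eqref{e:russo}, $\chi_m(p')\le1/2$, and so
\begin{equation}\label{e:susc}
\E_{p'}S\le4m .
\end{equation}
Explore the cluster one variable at a time, stopping once $k$ sites have been found. The relative entropy of this exploration under $p'$ with respect to $p_c$ is at most $4m|U|(p_c-p')^2/(p_c(1-p_c))\le C/m$. Relative entropy dominates squared Hellinger distance. With $m=\lceil\sqrt k\,\rceil$ we get
\[
\Pr_{p_c}(S\ge k)\le2\Pr_{p'}(S\ge k)+C/m\le Ck^{-1/2}.
\]
If $S<un^2$, some level in $[n,2n]$ contains at most $un$ descendants. Stopping at the first such level gives $\theta_{3n}\le C/(\sqrt u\,n)+un\theta_n^2$. With $u=K^{-4/3}$ and $K$ large, $\theta_n\le K/n$ implies $\theta_{3n}\le K/(3n)$. This proves the upper bound.

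By the BK inequality, the left side of \eqref{e:pair} is at most $\theta_m^2+q^{-1}\sum_{s=1}^m\tau_s*\tau_s(x-x')\,\theta_{m-s}$. Split the sum at $s=m/2$ and use \eqref{e:two} on the second half.
\end{proof}

\begin{lemma}[Spatial moments]\label{l:mom}
Let $\mu_m=\tau_m/\chi_m$. If $p\ge p_c$ and $m$ is a power of two with $\varepsilon m\le M$, then
\[
\mu_{2m}\le(1+C\beta)\,\mu_m*\mu_m,\qquad\Big|\frac{v_{2m}}{2v_m}-1\Big|\le C\sqrt\beta,\qquad\sum_xx_1^{2j}\mu_m(x)\le K_jv_m^j
\]
for all $j\ge2$, where $K_2=4$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:super}. The fourth moment bound holds for $m=1$. If it holds for $m$, then $\mu_m*\mu_m$ has fourth moment at most $3.5\,(2v_m)^2$. The measure $\mu_m*\mu_m-\mu_{2m}/(1+C\beta)$ is positive and has mass at most $C\beta$. The Cauchy--Schwarz inequality gives the second claim, and with it the fourth moment bound for $2m$.

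For $j>2$ use induction on $j$. The $2j$th moment at $2m$ is at most $3$ times that at $m$, plus a multiple of $v_m^j$, while $v_{2m}^j\ge4v_m^j$.
\end{proof}

\section{The correlation time}\label{s:corr}

From now on, whenever $p>p_c$, we let $T$ be a power of two with $1\le\varepsilon T\le4$, and assume that $T$ is large.

\subsection{Seeds}\label{ss:seeds}

Let $m$ be the power of two with $7\le\varepsilon m<14$, and put $W=\sqrt{v_m}$. A \emph{strip} is a set $\{x:|x_1-u|\le W\}$ with $u\in\mathbb R$. Let $N=Km$, where the integer $K$ is an absolute constant chosen below. A \emph{seed} is a subset $A$ of a strip with $|A|=N$ and $\En_m(A)\le\sqrt\beta\,N$.

\begin{lemma}\label{l:seed}
\textup{(a)} For the process started from a seed there is a stopping time $\zeta$ such that the seed survives on $\{\zeta=\infty\}$, $\Pr(\zeta=\infty)\ge1/2$, and $\Pr(t\le\zeta<\infty)\le Ce^{-ct/T}$.

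\textup{(b)} There is $m'\in[T,CT]$ such that $\eta_{m'}$ contains a seed with probability at least $c/T$.
\end{lemma}

\begin{proof}
(a) For fixed $b$, Lemma~\ref{l:mom} shows that $\mu_m$ is within $C_b\beta$ in total variation of a $2^b$-fold convolution power. The factor has kurtosis at most $4$, and the variance of the power is $W^2(1+O_b(\sqrt\beta))$. By the Berry--Esseen theorem, $\mu_m(x_1\in J)\ge1/100$ for each interval $J\subset[-4W,4W]$ of length $2W$. By \eqref{e:growth}, the expected number of $y\in\eta_m$ with $y_1\in J$ is thus at least $5$.

Suppose the first coordinate of a path of length $m$ moves further than $K'W$ from its start. Then for some $j$ it changes by at least $cK'W2^{-j/8}$ over a dyadic time interval of length $2^{-j}m$. By Lemma~\ref{l:mom}, the expected number of endpoints of such open paths is at most
\[
C(K')^{-4}\sum_j2^{3j/2}\,(1.9)^{-2j}.
\]
Fix $K'$ so that this is at most $1$, and allow only the remaining paths.

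Let $A$ be a seed in the strip centred at $u$. Let $Z$ count its descendants at level $m$, along allowed paths, in the strip centred at $u+2W$. By \eqref{e:overlap}, $\E Z\ge4N-C\En_m(A)\ge3N$. By \eqref{e:var}, $\Pr(Z<N)\le C/K$. By \eqref{e:energy}, $\Pr(\En_m(\eta_m^A)>\sqrt\beta N)\le C\sqrt\beta$ once $m\ge K^4$. So, except with probability $C/K+C\sqrt\beta$, the seed produces new seeds in both strips centred at $u\pm2W$.

Whether this happens depends only on the region $|x_1-u|\le(K'+1)W$. Iterate, keeping one seed in each occupied strip. Given the past, failures have probability at most $C/K+C\sqrt\beta$, and their range of dependence is fixed by $K'$. Take $K$ large and then $\beta$ small. The contour argument for dependent oriented percolation (Durrett, 1984) shows that this process of seeds lives for ever with probability at least $1/2$, and dies after more than $j$ steps with probability at most $Ce^{-cj}$. Let $\zeta$ be the level at which it dies.

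(b) Let $m'$ be the power of two with $M'\le\varepsilon m'<2M'$. Lemma~\ref{l:mom} gives $\sqrt{v_{m'}}\le M'W$. By \eqref{e:growth} and Chebyshev's inequality, there is a strip in which the number $Z$ of points of $\eta_{m'}$ has mean at least $ce^{M'}/M'$, with $c$ absolute. Also $\E[Z;Z<N]\le N\theta_T\le CK$, with $C$ absolute. Fix $M'$ so large that $\E[Z;Z\ge N]\ge1$. Then $\Pr(Z\ge N)\ge1/\E Z^2\ge c/T$. Finally, $\Pr(\En_m(\eta_{m'})>\sqrt\beta N)\le C\sqrt\beta/T$, which is less than $c/(2T)$ for small $\beta$.
\end{proof}

Together with Lemma~\ref{l:surv} this gives
\begin{equation}\label{e:theta}
c/T\le\theta\le\theta_{T/4}\le C/T .
\end{equation}
In the rest of the paper constants may depend on the model, but not on $p$.

\subsection{Proof of Theorem~\ref{t:corr}}

A restart argument must work from an arbitrary set, which may be very crowded. The next lemma rests on the observation that a set can stay crowded only by shrinking quickly. Fix $c_0>0$ such that $k_0=\lfloor c_0T\rfloor$ satisfies $k_0\theta_T\le1/2$ and $k_0\le T$.

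\begin{lemma}\label{l:restart}
For every finite $A$, with probability at least $c$, the process $\eta^A$ dies out or contains a seed by time $CT$.
\end{lemma}

\begin{proof}
Call $B$ \emph{favourable} if $|B|\le k_0$, or if $B$ has a subset $B'$ with $|B'|=k_0$ and $\En_T(B')\le C_2T$. The constant $C_2$ is fixed below.

In the first case, $B$ dies within time $T$ with probability at least $1/2$. In the second case, let $Z$ count the $x\in B'$ for which $\eta^x_{m'}$ contains a seed. Then $\E Z\ge c$ by Lemma~\ref{l:seed}(b), and $\E Z^2\le C$ by \eqref{e:pair} at time $T$. So $\Pr(Z>0)\ge c$. It remains to reach a favourable set quickly. Any set with more than $T^{d+2}$ points is favourable, because it contains $k_0$ points at mutual distances greater than $2RT$.

Let $r=\lfloor T^{0.9}\rfloor$ and $B_j=\eta^A_{jr}$. By \eqref{e:energy}, given $B_j$, with probability at least $0.99$,
\[
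\En_T(B_{j+1})\le C\big(|B_j|+|B_j|^2r^{-5/4}\big).
\]
Suppose this holds and $|B_{j+1}|\ge\max(k_0,|B_j|/4)$. Then a uniform $k_0$-subset of $B_{j+1}$ has mean energy at most $C(k_0+k_0^2r^{-5/4})\le C_2T$, so $B_{j+1}$ is favourable. By the Cauchy--Schwarz inequality,
\[
\E\big[|B_{j+1}|^{1/2};\,B_{j+1}\text{ not favourable}\,\big|\,B_j\big]\le\tfrac12|B_j|^{1/2}+\big(\chi_r|B_j|/100\big)^{1/2}\le\tfrac34|B_j|^{1/2}.
\]
Hence, with probability at least $1/2$, some $B_j$ with $j\le C\log T$ is favourable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:corr}]
A trial consists in running the process for time at most $CT$ and, if a seed appears, following that seed until its time $\zeta$. The trial is final if the process dies out or $\zeta=\infty$. Otherwise we start a new trial from the current configuration.

By Lemmas~\ref{l:seed} and~\ref{l:restart}, each trial is final with conditional probability at least $c$. It is non-final and longer than $t$ with conditional probability at most $Ce^{-ct/T}$. So the total length of the non-final trials has a tail bounded by $Ce^{-ct/T}$. If $A$ is doomed, its extinction time exceeds this length by at most $CT$. This proves the first bound. The second follows from Lemma~\ref{l:surv} for $n\le2T$, and from the first bound and the Markov property at time $T$ for $n>2T$.

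For the lower bound let $p'=p_ce^{-\varepsilon}$. Thinning gives $\theta_n(p')\ge ce^{-\varepsilon n}/n$. By \eqref{e:susc}, $\E_{p'}S\le C/\varepsilon$. The tree-graph bound $\E S^j\le(2j-3)!!\,(\E S)^{2j-1}$ (Aizenman and Newman, 1984) then gives $\Pr_{p'}(S\ge k)\le Ce^{-c\varepsilon^2k}$. So for $k=\lceil Cn/\varepsilon\rceil$ and $n$ large, the event $F=\{\eta_n\ne\emptyset,\ S<k\}$ has $\Pr_{p'}(F)\ge e^{-2\varepsilon n}$. It is decided by exploring at most $k|U|$ variables. The Cauchy--Schwarz inequality, applied to the likelihood ratio, gives $\Pr_{p'}(F)^2\le\Pr_p(F)(1+C\varepsilon^2)^{k|U|}$. Hence $\theta_n-\theta\ge\Pr_p(F)\ge e^{-C\varepsilon n}$.
\end{proof}

\section{Loss of memory across a window}\label{s:mem}

\subsection{First paths and gluing}

Give each site an independent uniform ordering of its outgoing bonds. Paths starting in an ordered set are then ordered lexicographically. The \emph{list} at level $t$ consists of the descendants at that level, ordered by their first open paths. The first infinite open path from the origin has the law of $X$, and we take it as the definition of $X$. Then $X_t$ is the first surviving element of the list at level $t$. We record paths by their steps.

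For $m<\infty$ let $\nu_m$ be the measure on pairs (configuration up to level $m$, point $y\in\eta_m$) given by $\Pr$ times counting measure. It has mass $\chi_m$. With such a pair we associate the first open path to $y$, and the sets
\[
S^+=\{z-y:\ z\text{ precedes }y\text{ in the list}\},\qquad S^-=\{x:\ y\in\eta^x_m\}.
\]
Let $\nu_\infty$ be $\Pr$ restricted to survival of the origin. Here the path is $X$, and $S^-$ is the set of surviving sites at level $0$.

Fix a window length $w$. For a finite set $A\not\ni0$ and a set $B\ni0$ put
\[
\Phi(A,B)=\sum_y\Pr\big(\eta_w^A\cap(y+B)=\emptyset,\ y\text{ is the first element of the list }\eta_w\text{ in }y+B\big).
\]
A first path passes, at each level, through the first element of the list that is connected to its target. By independence of disjoint time intervals and translation invariance, for $m<\infty$ and $m'\le\infty$,
\begin{equation}\label{e:glue}
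\begin{gathered}
\text{under }\nu_{m+w+m'},\text{ the steps before }m\text{ and after }m+w\text{ are distributed}\\
\text{as the two paths under }\Phi\big(S^+(s),S^-(s')\big)\,\nu_m(ds)\,\nu_{m'}(ds').
\end{gathered}
\end{equation}

\begin{lemma}[Factorisation]\label{l:fact}
Let $p\ge p_c$, let $n$ be large, and let $k=\lceil\log n\rceil$ and $w=kn$ with $\varepsilon w\le4$. There are bounded functions $f,g$ such that for all $A,B$
\[
|\Phi(A,B)-f(A)g(B)|\le\frac Cn+Cn^{0.001}(|A|+w)\Big(wn^{-9/4}+\sum_{b\in B}\varphi_A(b)\Big),
\]
where $\varphi_A\ge0$ satisfies $\norm{\varphi_A}_1\le1$ and $\norm{\varphi_A}_\infty\le n^{-9/4}$.
\end{lemma}

\begin{proof}
Cut the window into $k$ slabs of height $n$. Under $\nu_n^{\otimes k}$, stack the slabs so that each starts at the marked point of the previous one. Let $y_0=0,y_1,\dots,y_k$ be the marked points and $S_j^\pm$ the sets of slab $j$. Put $S_0^+=A$ and $S_{k+1}^-=B$. Then $\Phi(A,B)$ is the mass of the event
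\[
\text{for }0\le j\le k,\text{ no site of }y_j+S_j^+\text{ at level }jn\text{ is connected to }y_k+B\text{ at level }w.
\]
Let $\widetilde\Phi(A,B)$ be the mass of the larger event that $S^+_j\cap S^-_{j+1}=\emptyset$ for $0\le j\le k$. By \eqref{e:two}, any product of at most $k+1$ factors $\chi_s$ with $s\le n$ is bounded by $Cn^{C_0\beta}\le Cn^{0.001}$.

On the difference of the two events, there are $j<k$ and $z\in S_j^+$ such that $y_j+z$ is connected to $y_k+B$ but not to $y_{j+1}$. The connecting path avoids the marked path throughout the next slab. We condition on the first $j$ slabs and use the BK inequality in the others. There are two cases.

If the two paths first meet after $s$ steps, then $n<s\le w$. Up to a product of $\chi$'s, this contributes $\sum_sq^{-1}\norm{\tau_s}_\infty\le Cwn^{-9/4}$. If they never meet, the contribution is $\sum_{b\in B}(\tau_n^{*(k-j)}*\tau_{(k-j)n})(b-z)$. Up to a product of $\chi$'s, this kernel has mass at most $C$ and supremum at most $Cn^{-9/4}$. Since $\int|S^+|\,d\nu_n\le\E|\eta_n|^2\le Cn$, summation over $j$ and $z$ gives a factor $C(|A|+w)$. So $\widetilde\Phi-\Phi$ is bounded by the second error term.

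It remains to factorise $\widetilde\Phi$. Let $\mathcal K$ be the operator on $L^2(\nu_n/\chi_n)$ whose kernel is the indicator of $S^+(s)\cap S^-(s')=\emptyset$. Then
\[
\widetilde\Phi(A,B)=\chi_n^k\,\big\langle\mathbf 1_{\{A\cap S^-=\emptyset\}},\ \mathcal K^{k-1}\mathbf 1_{\{S^+\cap B=\emptyset\}}\big\rangle .
\]
The kernel has mean $\chi_{2n}/\chi_n^2$, which is at least $1-C\beta$ by \eqref{e:super}, with $C$ absolute. Hence $\mathcal K$ differs from the projection onto the constants by an operator of Hilbert--Schmidt norm at most $\sqrt{C\beta}\le1/100$. Its spectrum therefore lies in the discs of radius $1/10$ about $0$ and $1$, and its resolvent has norm at most $12$ on their boundaries. The spectral projection of the second disc has rank one. So $\mathcal K^{k-1}$ is an operator of rank one plus an operator of norm $O(10^{-k})$. Finally $\chi_n^k10^{-k}\le C/n$.
\end{proof}

We use the lemma with $n=\lfloor L^{0.95}\rfloor$, where $L$ is large and $\varepsilon L\le4$. For $m\le L$, \eqref{e:overlap} and \eqref{e:var} give $\int|S^\pm|\,d\nu_m\le C(m+1)$. Since $n^{9/4}\ge L^{2.13}$,
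\begin{equation}\label{e:fin}
\int|\Phi-fg|\,d\nu_m\,d\nu_{m'}\le CL^{-1/8}\qquad(0\le m,m'\le L).
\end{equation}
For $p>p_c$ we take $L=T$. By \eqref{e:pair} at time $T$ and \eqref{e:theta}, every $\varphi\ge0$ satisfies $\int\sum_{b\in S^-}\varphi(b)\,d\nu_\infty\le C\theta(\norm{\varphi}_1/T+T\norm{\varphi}_\infty)$. Therefore
\begin{equation}\label{e:inf}
\int|\Phi-fg|\,d\nu_m\,d\nu_\infty\le C\theta\,(m+w)\,T^{-0.999}\qquad(0\le m\le T).
\end{equation}
Statements \eqref{e:glue}--\eqref{e:inf} remain true if some sites in the first $m$ levels are forbidden, because this can only decrease $\eta_m$.

We will also use an elementary fact. Suppose a probability measure is within $\delta\le1/2$, in total variation norm, of a product of two signed measures. Then it is within $C\delta$ of the product of its marginals, and each marginal is within $C\delta$ of the corresponding factor normalised to mass one.

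\subsection{The critical constants}

\begin{proposition}\label{p:crit}
At $p=p_c$ there are $\chi_\infty,\sigma_c^2\in(0,\infty)$ such that
\[
\chi_N=\chi_\infty+O(N^{-1/8}),\qquad v_N=\sigma_c^2N+O(N^{0.98}).
\]
Moreover, $\sum_xx_1^{2j}\tau_N(x)\le C_jN^j$ for every $j\ge1$.
\end{proposition}

\begin{proof}
Let $a_N=\log\chi_N$, a bounded sequence. By \eqref{e:glue} and \eqref{e:fin}, the difference $a_{m+w+m'}-a_{m+w}$ does not depend on $m\le L$, up to $O(L^{-1/8})$. Apply this with $L=2N,4N,\dots$. For $m'\le N\le N'$ we get
\[
a_{N+m'}-a_N=a_{N'+m'}-a_{N'}+O(N^{-1/8}).
\]
Averaging over $N'=N,N+m',N+2m',\dots$ gives $a_{N+m'}-a_N=O(N^{-1/8})$. The first claim follows.

Under $\nu_N$, the distribution of the displacement over any $m$ consecutive steps is dominated by $C\tau_m$. Split $m$ into powers of two and use Lemma~\ref{l:mom}. For small $\beta$ this shows that the displacement has $L^4$ norm at most $Cm^{0.5005}$.

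By \eqref{e:fin}, the two outer parts of the path under $\nu_{m+w+m'}/\chi_{m+w+m'}$ are independent up to an error $CL^{-1/8}$ in total variation. Up to the same error, the law of the first does not depend on $m'$, and that of the second does not depend on $m$. Both displacements are centred. Comparing with the cases $m'=0$ and $m=0$ gives
\[
|v_{m+w+m'}-v_{m+w}-v_{w+m'}|\le CL^{1.001-1/16}+C(wL)^{0.5005}\le CL^{0.98}.
\]
Taking $m'=w$ shows that adding $w$ to an index at most $L$ changes $v$ by $O(L^{0.98})$; for indices below $w$ this is clear from the moment bound. Hence
\[
|v_{N+N'}-v_N-v_{N'}|\le C(N+N')^{0.98}\qquad\text{for all }N,N'.
\]
So $\lim_j2^{-j}v_{2^jN}$ exists, is within $CN^{0.98}$ of $v_N$, and is additive in $N$. Call it $\sigma_c^2N$.

Lemma~\ref{l:mom} gives $v_N\ge cN^{0.999}$ along powers of two, so $\sigma_c^2>0$. The moment bounds follow from Lemma~\ref{l:mom} by splitting $N$ into powers of two once more.
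\end{proof}

\section{The walk beyond the correlation time}\label{s:walk}

In this section $p>p_c$, and $o(1)$ refers to $T\to\infty$. We put
\[
n=\lfloor T^{0.95}\rfloor,\qquad w=n\lceil\log n\rceil,\qquad H=T\lceil\log^2T\rceil .
\]

\subsection{The doomed part of the list}

Let $I_t$ be the length of the longest doomed initial segment of the list at level $t$.

\begin{lemma}\label{l:rank}
Start from an ordered set $A$ with $|A|\le T^2$, possibly with some sites in the first $T/4$ levels forbidden. For $0<b\le1/8$ and $T\le t\le T^2$,
\[
\Pr(I_t\ge T^{1+b})\le T^{-b+o(1)}\,\Pr(\eta^A_{T/4}\ne\emptyset).
\]
\end{lemma}

\begin{proof}
We first show that every finite non-empty $B$ satisfies
\begin{equation}\label{e:doom}
\Pr(B\text{ is doomed})\le CH\,\frac{|B|+\En_T(B)}{|B|^2}+T^{-1/5}.
\end{equation}
By Theorem~\ref{t:corr} it suffices to bound $\Pr(\eta^B_H=\emptyset)$. By monotonicity we may do this at $p_c$, where Lemma~\ref{l:surv} holds at all times. Apply Chebyshev's inequality and \eqref{e:pair} to the number of $x\in B$ with $\eta^x_H\ne\emptyset$. Since $G_H^{p_c}\le G_T^p+CT^{-5/4}$, this gives \eqref{e:doom}.

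Let $r=\lfloor T^{0.9}\rfloor$. For $0\le j\le J$ put $t_j=t-(J-j)r$ and $M_j=2^{J-j}\lceil T^{1+b}\rceil$. Choose $J=O(\log T)$ so that $M_0$ exceeds the largest possible length of the list. Then $t_0\ge T/4$. If $I_t\ge M_J$, there is $j$ with $I_{t_j}<M_j$ and $I_{t_{j+1}}\ge M_{j+1}$.

Let $B$ consist of the first $M_j$ elements at level $t_j$, or of all of them if there are fewer. On the event just described, $B$ contains a survivor or is the whole list. So $B$ has at least $M_{j+1}$ descendants at level $t_{j+1}$, and the first $M_{j+1}$ of them are doomed. By \eqref{e:doom} and \eqref{e:energy}, the probability of this, given the past at level $t_j$, is at most
\[
CH\big(M_j^{-1}+r^{-5/4}\big)+T^{-1/5}\le T^{-b+o(1)}.
\]
It is zero if the process has already died. Now sum over $j$.
\end{proof}

Suppose we have explored the cluster of a set $A$ and found it doomed. Its \emph{obstacle set} $\OO(A)$ is defined as follows. In the bond model it consists of the descendants of $A$ at positive levels. In the site model it consists of all sites that were examined, open or closed. No infinite open path enters $\OO(A)$. Paths that start outside $A$ and avoid $\OO(A)$ use only variables that have not been examined.

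Call a set of sites \emph{admissible} if it lies in the levels $1,\dots,H$ and has at most $T^{2.02}$ elements.

\begin{lemma}\label{l:adm}
Let $A$ be an ordered set with $|A|\le\lceil T^{1.01}\rceil$, and let $A'$ be its longest doomed initial segment. Then $\OO(A')$ is admissible with probability at least $1-T^{-0.01+o(1)}$.
\end{lemma}

\begin{proof}
The height is controlled by Theorem~\ref{t:corr} and a union bound over initial segments. The descendants of $A'$ form a doomed initial segment of every later list. By Lemma~\ref{l:rank} we may assume that $I_{jT}<T^{1.01}$ for $1\le j\le H/T$. Then every site in the cluster of $A'$ descends, in at most $T$ steps, from one of the first $\lceil T^{1.01}\rceil$ elements at some level $jT\le H$. The expected number of such sites is at most $CT^{1.01}H$. Apply Markov's inequality.
\end{proof}

\subsection{The walk among obstacles}

For a deterministic set $\OO$, let $X^\OO$ be the first infinite open path from the origin that avoids $\OO$, if there is one. Let $\OO'$ be the part of $\OO$ in the first $n$ levels, and put
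\[
h(\OO)=\chi_w^{-1}\,\E\big|\{\text{sites at level }n+w\text{ reached by an open path avoiding }\OO'\}\big|\le C.
\]
Let $Q$ be the law under $\Pr^*$ of the steps of $X$ after time $w$.

\begin{proposition}[Obstacles only change the weight]\label{p:obs}
If $\OO$ is admissible, then
\[
\big\lVert\Pr(X^\OO\text{ exists, its steps after time }n+w\in\cdot\,)-\theta\,h(\OO)\,Q\big\rVert_{\mathrm{TV}}\le\theta\,T^{-0.03+o(1)}.
\]
\end{proposition}

\begin{proof}
Write $X'=X^{\OO'}$. If $X'$ does not exist, neither does $X^\OO$. If $X'$ avoids $\OO$, the two paths coincide. So we first bound the probability that $X'$ visits $\OO\setminus\OO'$.

A site at a level in $(n,2T]$ is visited with probability at most $Cn^{-9/4}\theta$, by \eqref{e:two}. By Lemma~\ref{l:rank} and \eqref{e:theta}, outside an event of probability $\theta T^{-0.03+o(1)}$, the path $X'$ is among the first $\lceil T^{1.03}\rceil$ elements of its list at all levels $jT\le H$. Outside that event, to visit a site $z$ at a level $s>2T$, one of these elements at the level $jT\in(s-2T,s-T]$ must be connected to $z$, and $z$ must survive. This has probability at most $C\theta_TT^{1.03}\cdot T^{-9/4}\cdot\theta$. Summing over the at most $T^{2.02}$ sites of $\OO$ gives $O(\theta T^{-0.1})$. We may therefore replace $X^\OO$ by $X'$.

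Let $F$ be the integral of $f(S^+)$ against the version of $\nu_n$ in which $\OO'$ is forbidden. Let $\Gamma$ be the distribution of the path under $g(S^-)\nu_\infty$. By \eqref{e:inf} with $m=n$ and with $m=0$,
\[
\Pr(X'\text{ exists, its steps after }n+w\in\cdot\,)=F\,\Gamma+O(\theta T^{-0.04}),\qquad \theta Q=f(\emptyset)\Gamma+O(\theta T^{-0.04}).
\]
By \eqref{e:fin} with $m'=0$,
\[
\chi_wh(\OO)=Fg(\{0\})+O(T^{-1/8}),\qquad\chi_w=f(\emptyset)g(\{0\})+O(T^{-1/8}).
\]
Hence $F/f(\emptyset)=h(\OO)+O(T^{-1/8})$, and the claim follows.
\end{proof}

\begin{proposition}[Loss of memory for the walk]\label{p:mix}
Let $T\le t\le T^2$. Under $\Pr^*$, the joint law of $(X_s)_{s\le t}$ and the steps after time $t+n+w$ is within $T^{-0.009}$, in total variation, of the product of the first marginal with $Q$.
\end{proposition}

\begin{proof}
Let $(a_1,a_2,\dots)$ be the list at level $t$. Then $X_t=a_i$ exactly when $a_1,\dots,a_{i-1}$ are doomed and $a_i$ survives. Let $\OO_i$ be the obstacle set of $\{a_1,\dots,a_{i-1}\}$, seen from $(a_i,t)$. Condition on the first $t$ levels and on the exploration that produces $\OO_i$. Then the first infinite path from $a_i$ is distributed as $X^{\OO_i}$.

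By Lemmas~\ref{l:rank} and~\ref{l:adm} and by \eqref{e:theta}, we lose $\Pr$-mass at most $\theta T^{-0.01+o(1)}$ if we keep only $i\le\lceil T^{1.01}\rceil$ and admissible $\OO_i$. The expected number of such indices $i$ is at most $\theta_t\lceil T^{1.01}\rceil\le CT^{0.01}$. Apply Proposition~\ref{p:obs} to each of them and divide by $\theta$. The joint law is then within $T^{-0.01+o(1)}$ of the product of some measure with $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sigma}}\label{ss:thm1}

Let $Y_t$ be the first coordinate of $X_t$, and $V(m)=\E^*Y_m^2$. We compute $V$ just below the correlation time, carry the result beyond it, and then compare with $\sigma^2(p)$.

Call an event \emph{negligible} if its probability is $O(T^{-K})$ for every $K$. By Proposition~\ref{p:crit}, \eqref{e:thin} and a union bound over starting points, the following holds outside a negligible event. Along every open path from the origin, up to level $T^2$, the first coordinate changes over any $m$ steps by at most
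\begin{equation}\label{e:disp}
C\sqrt m\,(1+m/T)^{1/2}\,T^{0.0001}.
\end{equation}
Let $\ell=\lfloor T^{0.98}\rfloor$, and consider increments over $m\in[\ell,2T^{1.001}]$ steps. By \eqref{e:disp}, their second moments change by $O(mT^{-0.007})$ if we add or remove $O(w)$ consecutive steps. The same is true if we change their law by $T^{-0.009}$ in total variation.

\smallskip\noindent\emph{Step 1.} Use \eqref{e:inf} with $m=\ell$, and \eqref{e:fin} with $m=\ell$ and $m'=0$. They show that the laws of the first $\ell$ steps under $\Pr^*$ and under $\nu_{\ell+w}/\chi_{\ell+w}$ differ by $O(T^{-0.019})$. By \eqref{e:thin} and Proposition~\ref{p:crit},
\[
V(\ell)=v_{\ell+w}(p)+O(\ell T^{-0.007})=\sigma_c^2\ell+O(\ell T^{-0.007}).
\]

\noindent\emph{Step 2.} Let $\ell\le m\le T^{1.001}$, and apply Proposition~\ref{p:mix} at $t=T$ and $t=T+m$. Up to errors $O(mT^{-0.007})$, the increments $Y_{T+m}-Y_T$ and $Y_{T+2m}-Y_{T+m}$ have second moment $V(m)$, and their sum has second moment $V(2m)$. Since $Q$ is symmetric, they are uncorrelated up to the same error. So $V(2m)=2V(m)+O(mT^{-0.007})$. For the number $N=2^j\ell$ in $(T^{1.001},2T^{1.001}]$ we obtain
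\begin{equation}\label{e:VN}
V(N)/N=\sigma_c^2+O(T^{-0.006}).
\end{equation}

\noindent\emph{Step 3.} Call $t$ a \emph{regeneration time} if $X_t$ is the head of the list. The head is determined by the first $t$ levels, and its survival by the later ones. Its descendants come first in all later lists. So the pieces of $X$ between the regeneration times $0=\rho_0<\rho_1<\cdots$ are i.i.d.\ under $\Pr^*$. As in Birkner et al.\ (2013), the tail bound below gives the central limit theorem, with $\sigma^2(p)=\E^*Y_{\rho_1}^2/\E^*\rho_1$.

To bound $\rho_1$, follow the head at level $1$ until its descendants die out, then follow the head at that level, and so on. On survival this procedure finds a regeneration time. Under $\Pr$ the trials have independent lengths $\xi$ with $\Pr(\xi>s)=\theta_s$; we add independent trials if the list becomes empty. For $u=c/(T\log T)$ with $c$ small, Theorem~\ref{t:corr} and \eqref{e:theta} give
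\[
\E[e^{u\xi};\xi<\infty]=1-\theta+(e^u-1)\sum_{s\ge0}e^{us}(\theta_s-\theta)\le1-\theta+Cu\log T\le1-\theta/2 .
\]
Summing over the number of failed trials yields $\Pr^*(\rho_1>s)\le CTe^{-us}$.

Let $\rho$ be the first regeneration time that is at least $N$. Wald's identities give $\E^*Y_\rho^2=\sigma^2(p)\,\E^*\rho$. The event $\rho-N>T^{1.0001}$ is negligible, and by the tail bound so is its contribution to the moments of $\rho$. Hence $\E^*\rho=N+O(T^{1.0001})$. By \eqref{e:disp}, $Y_\rho-Y_N$ has $L^2$ norm $O(T^{0.5002})$. Since $\sqrt N\ge T^{0.5005}$, \eqref{e:VN} gives $\sigma(p)=\sigma_c+O(T^{-0.0003})$.\hfill$\square$

\subsection{Proof of Theorem~\ref{t:theta}}

We expand the identity $\theta=\Pr(\eta_\ell\text{ survives})$ to second order, at a time $\ell$ slightly below $T$. Put $\capa(B)=\E|\eta^B_{n+w}|/\chi_w$, so that $\capa(B)\le C|B|$.

\smallskip\noindent\emph{Step 1.} We claim that for every finite $B$
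\begin{equation}\label{e:second}
\Pr(B\text{ survives})=\theta\capa(B)-\tfrac12\theta^2\capa(B)^2+O\big(\theta|B|T^{-0.009}+\theta^3|B|^3\big).
\end{equation}
This is trivial if $|B|>k_0$. So let $B=\{a_1,\dots,a_K\}$ with $K\le k_0$. Let $F_i$ be the event that $a_1,\dots,a_{i-1}$ are doomed; it has probability at least $1/2$. Let $\OO_i$ be their obstacle set, seen from $a_i$. By Lemma~\ref{l:adm} and Proposition~\ref{p:obs},
\[
\Pr(a_i\text{ survives}\mid F_i)=\theta\,\E[h(\OO_i)\mid F_i]+O(\theta T^{-0.009}).
\]

The bounded variable $h(\OO_i)$ depends only on the exploration of the first $n$ levels, so it is also defined off $F_i$. Carry out this exploration level by level, one variable at a time. Each variable changes the conditional probability of $F_i$ by at most $\theta$, and the expected number of variables is at most $CnK$. So the conditional probability of $F_i$ given the first $n$ levels has variance at most $CnK\theta^2\le Cn/T$. Consequently $\E[h(\OO_i)\mid F_i]=\E h(\OO_i)+O(T^{-0.025})$.

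Let $B_i$ be the set of sites at level $n$ that descend from $a_i$ but from no earlier $a_j$. Then $\chi_w\E h(\OO_i)$ is the expected number of descendants of $B_i$ after $w$ further steps. Points of different $B_i$ are reached by disjoint paths. By the BK inequality, \eqref{e:two} and \eqref{e:overlap}, the expected overlap between these sets of descendants is at most $CK^2n^{-5/4}$. Hence $\sum_i\E h(\OO_i)=\capa(B)+O(KT^{-0.1})$.

Multiplying the conditional probabilities gives $-\log\Pr(B\text{ is doomed})=\theta\capa(B)+O(\theta KT^{-0.009})$. This proves \eqref{e:second}.

\smallskip\noindent\emph{Step 2.} Let $\ell=\lfloor T^{0.996}\rfloor$ and $N=\ell+n+w$. Average \eqref{e:second} over $B=\eta_\ell$, use $\E|\eta_\ell|^3\le C\ell^2$, and divide by $\theta$. This gives
\begin{equation}\label{e:balance}
\tfrac12\,\theta\,\E\capa(\eta_\ell)^2=\chi_N/\chi_w-1+O(T^{-0.008}).
\end{equation}
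We now keep $T$ fixed and let $\varepsilon$ vary in $[1/T,4/T]$.

The quantity $\chi_w^2\,\E\capa(\eta_\ell)^2$ is the expected number of pairs of endpoints at level $N$, in two copies of the configuration that share their first $\ell$ levels. By thinning, $\E\capa(\eta_\ell)^2$ differs from its value at $p_c$ by a factor $1+O(T^{-0.004})$.

To treat $\chi_N$, thin from the parameter $4/T$ by an amount $s\in[0,4/T]$. Suppose the connection to $(y,N)$ has $P$ pivotal variables. By Menger's theorem there are two open paths to $(y,N)$ that share no other variable. So the connection is preserved with probability between $e^{-sP}(1-s^2N^2)$ and $e^{-sP}$, that is, with probability $1-sP+O(s^2N^2)$. Therefore
\[
\chi_N(p)=\chi_N(p_c)+\kappa_T\,\varepsilon+O(T^{-0.008}),
\]
where $\kappa_T$ is the derivative of $\chi_N$ at $\varepsilon=4/T$. By \eqref{e:russo}, $\kappa_T\ge N/2$.

Finally, $\chi_w(p)=\chi_N(p_c)(1+O(T^{-0.04}))$ by \eqref{e:thin} and Proposition~\ref{p:crit}. Inserting these three estimates in \eqref{e:balance} gives
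\[
\theta(p)/\varepsilon=a_T\big(1+O(T^{-0.004})\big)\qquad\text{for }1/T\le\varepsilon\le4/T,
\]
where $a_T>0$ does not depend on $p$. The ranges for $T$ and $2T$ overlap, so $a_{2T}/a_T=1+O(T^{-0.004})$. Hence $a_T$ converges along powers of two, at this rate, to a limit in $(0,\infty)$. Since $\varepsilon=(p-p_c)/p_c+O((p-p_c)^2)$, the theorem follows.\hfill$\square$

\appendix
\section{An auxiliary result}

The following inequality was used in Lemma~\ref{l:diag}. The proof uses sums of Fourier level sets, as in Hal\'asz (1977).

\begin{lemma}\label{l:smooth}
Let $d\ge1$ and $e=\min(d,5)$. Let $\mu$ be a measure on $\Z^d$ of mass at most one that is invariant under sign changes of individual coordinates. Suppose its one-dimensional marginals have squared $\ell^2$ norm at most $1/2$. Then, with an absolute constant $C_1\ge1$,
\[
\norm{\mu^{*k}}_2^2\le C_1k^{-e/2}\norm{\mu}_2^2\qquad\text{for all }k\ge1 .
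\]
\end{lemma}

\begin{proof}
We may spread the missing mass uniformly over a large cube and let the cube grow. So assume that $\mu$ is a probability measure, with marginals of squared norm less than $3/4$.

Let $|\cdot|$ denote normalised Haar measure on a torus. Put $\psi=(1-|\hat\mu|^2)^{1/2}$ and $S_t=\{\psi\le t\}$. The function $\psi$ is subadditive, since $\sqrt2\,\psi(\xi)$ is the norm of $1-e^{i\xi\cdot x}$ in $L^2(\mu*\mu)$. It is also invariant under sign changes.

For $i\le e$ let $A_i$ be the intersection of $S_{2t}$ with the $i$th coordinate circle. Let $A'$ be its intersection with the subtorus of the remaining coordinates. Adding to $\xi\in S_t$ suitable reflections of itself shows that $2\xi\in A_1\times\dots\times A_e\times A'$. Doubling preserves Haar measure, so $|S_t|\le|A'|\prod_i|A_i|$.

Let $t\le1/24$ and $j=\lfloor1/(24t)\rfloor$, and write $jA_i$ for the $j$-fold sumset. By subadditivity,
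\[
jA_1\times\dots\times jA_e\times A'\subset S_{12jt}\subset S_{1/2}.
\]
On $S_{1/2}$ we have $|\hat\mu|^2\ge3/4$. By the assumption on the marginals, $|jA_i|<1$. Non-empty compact subsets of the circle satisfy $|A+B|\ge\min(1,|A|+|B|)$ (Kneser, 1956), so $|jA_i|\ge j|A_i|$. Hence, by Plancherel's identity,
\[
j^e|S_t|\le|S_{1/2}|\le\tfrac43\norm{\mu}_2^2 .
\]
Thus $|S_t|\le Ct^e\norm{\mu}_2^2$ for all $t\le1/2$, and
\[
\int|\hat\mu|^{2k}\le\int_{S_{1/2}}\exp(-k\psi^2)+(3/4)^{k-1}\norm{\mu}_2^2\le C_1k^{-e/2}\norm{\mu}_2^2.\qedhere
\]
\end{proof}

\section*{References}
{\small\parindent0pt\parskip2pt

Aizenman, M. and D.~J. Barsky (1987). Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108.

Aizenman, M. and C.~M. Newman (1984). Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36.

Barsky, D.~J. and M. Aizenman (1991). Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19.

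Bethuelsen, S.~A., M. Birkner, A. Depperschmidt and T. Schl\"uter (2023). Local limit theorems for a directed random walk on the backbone of a supercritical oriented percolation cluster. \emph{Electron. J. Probab.} 28.

Bezuidenhout, C. and G. Grimmett (1990). The critical contact process dies out. \emph{Ann. Probab.} 18.

Birkner, M., J. \v Cern\'y, A. Depperschmidt and N. Gantert (2013). Directed random walk on the backbone of an oriented percolation cluster. \emph{Electron. J. Probab.} 18.

Birkner, M. and N. Gantert (2019). Ancestral lineages in spatial population models with local regulation. arXiv:1912.02558.

Birkner, M., N. Gantert and S. Steiber (2019). Coalescing directed random walks on the backbone of a $1+1$-dimensional oriented percolation cluster converge to the Brownian web. \emph{ALEA} 16.

Duminil-Copin, H. and R. Panis (2024). An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions $d>6$. Preprint.

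Durrett, R. (1984). Oriented percolation in two dimensions. \emph{Ann. Probab.} 12.

Gu, C., T. Hutchcroft and X. Li (2026). Diffusivity and metric exponents for slightly supercritical percolation in high dimensions. arXiv:2611.30115.

Hal\'asz, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8.

Hinrichsen, H. (2000). Non-equilibrium critical phenomena and phase transitions into absorbing states. \emph{Adv. Phys.} 49.

van der Hofstad, R., F. den Hollander and G. Slade (2007). The survival probability for critical spread-out oriented percolation above $4+1$ dimensions. I. \emph{Probab. Theory Related Fields} 138.

van der Hofstad, R. and G. Slade (2003). Convergence of critical oriented percolation to super-Brownian motion above $4+1$ dimensions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39.

Hutchcroft, T. (2022). On the derivation of mean-field percolation critical exponents from the triangle condition. \emph{J. Stat. Phys.} 189.

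Kneser, M. (1956). Summenmengen in lokalkompakten abelschen Gruppen. \emph{Math. Z.} 66.

Kozma, G. and A. Nachmias (2009). The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} 178.

Kuczek, T. (1989). The central limit theorem for the right edge of supercritical oriented percolation. \emph{Ann. Probab.} 17.

Neuhauser, C. (1992). Ergodic theorems for the multitype contact process. \emph{Probab. Theory Related Fields} 91.

Newman, C.~M. (1986). Some critical exponent inequalities for percolation. \emph{J. Stat. Phys.} 45.

Nguyen, B.~G. and W.-S. Yang (1993). Triangle condition for oriented percolation in high dimensions. \emph{Ann. Probab.} 21.

}
\end{document}
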